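\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Neighbourhood complexity of planar graphs is quadratic in the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many distinct traces the balls of radius $r$ can leave on a set $X$ of vertices in a planar graph. The previous bounds were $\Omega(r^2|X|)$ and $O(r^4|X|)$, the latter due to [Joret and Rambaud, Combinatorica '24]. We prove that the answer is
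$$\Theta(r^2|X|),$$
in the plane and on every fixed surface, when $X$ is large enough compared to~$r$. It follows that the maximum number of distance profiles is $\Theta(r^3|X|)$. We also close the corresponding gap for graphs of treewidth~$w$, where the maximum number of traces is $\Theta_w(r^w|X|)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper settles how fast the neighbourhood complexity of planar graphs grows with the radius. We prove an upper bound that matches the known lower bound, and we do the same for graphs of bounded genus and of bounded treewidth.

\paragraph{Neighbourhood complexity.}
Let $G$ be a graph, $X$ a non-empty set of vertices, and $r\geq1$ an integer. Write $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. We call $B_r(v)\cap X$ the \emph{trace} of $v$, and $(\min\{d(v,x),r+1\})_{x\in X}$ its \emph{profile}. Let $\nu_r(G,X)$ and $\pi_r(G,X)$ be the numbers of distinct traces and of distinct profiles. Their maxima over the sets $X$ of a given size are known as the \emph{$r$-neighbourhood complexity} and the \emph{$r$-profile complexity} of $G$. Clearly $\nu_r(G,X)\leq\pi_r(G,X)$.

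Reidl, S\'anchez Villaamil and Stavropoulos~\cite{RSV} proved that a subgraph-closed class has bounded expansion exactly when it satisfies $\nu_r(G,X)\leq f(r)|X|$ for some function $f$. Bounds of this kind are a basic tool in kernelisation~\cite{Eickmeyer}. Bonnet, Foucaud, Lehtil\"a and Parreau~\cite{BFLP} obtained an essentially tight linear bound for $r=1$ in graphs of bounded twin-width. In the spirit of the proof of the Sauer--Shelah lemma, they count the pairs of traces that become equal when one element of $X$ is deleted. The structure of the graph shows that some element has few such pairs, and induction concludes. A related argument applies to merge-width and flip-width~\cite{BG}.

\paragraph{The dependence on the radius.}
The general theory typically gives an exponential function $f$. Soko{\l}owski~\cite{Sok} conjectured that a polynomial suffices for planar graphs. Joret and Rambaud~\cite{JR} confirmed this with the bound $\pi_r(G,X)=O(r^4|X|)$. They also obtained $O_g(r^5|X|)$ for Euler genus~$g$, and polynomial bounds for all proper minor-closed classes. Beaudou, Bok, Foucaud, Quiroz and Raymond~\cite{BBFQR} then proved $\pi_r(G,X)=O_h(r^{3h-3}|X|)$ for $K_h$-minor-free graphs, and $\pi_r(G,X)=O_w(r^{w+1}|X|)$ for treewidth~$w$. The last bound is tight for profiles.

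All these results count profiles, and the best known upper bounds on traces were simply inherited from them. For traces, the known lower bound in treewidth $w$ is $\Omega_w(r^w|X|)$, which gives $\Omega(r^2|X|)$ for planar graphs (see~\cite{JR,BBFQR}). The exponent of $r$ was thus between $2$ and $4$ for planar graphs, and between $w$ and $w+1$ for treewidth~$w$. Both gaps are listed as open by Berthe, Foucaud, Lehtil\"a and Parreau~\cite{Berthe}.

\paragraph{Distances to a face.}
A related line of work considers the distances from a vertex of a plane graph to the $k$ vertices of one face, up to a common additive constant. Li and Parter~\cite{LP} showed that there are $O(k^3)$ such \emph{patterns}. Mozes, Wallheimer and Weimann~\cite{MWW} conjectured the bound $O(k^2)$, which was recently proved by Fredslund-Hansen, Mozes and Weimann~\cite{FMW}. It is akin to the bounds on weakly separated set families~\cite{LZ}. We use this result and include a short proof (Claim~\ref{clm:patterns}), for which we claim no novelty. Together with a separator argument in the style of~\cite{JR}, it would be enough for our bound on profiles. The further factor of $r$ saved on traces needs new arguments.

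\paragraph{Our results.}
In Section~\ref{sec:upper} we show that every graph of Euler genus at most $g$ satisfies
$$\nu_r(G,X)=O\big((g+1)^3r^2|X|\big)\qquad\text{and}\qquad\pi_r(G,X)=O\big((g+1)^3r^3|X|\big),$$
and that every graph of treewidth at most $w$ satisfies $\nu_r(G,X)=O_w(r^w|X|)$. In Section~\ref{sec:lower} we check that the dependence on $r$ and $|X|$ is optimal in all three bounds.

We cut the graph into about $|X|/r$ pieces, each with $O(r)$ vertices of $X$ and a boundary of length $O(r)$. The distances to such a boundary may already take $\Theta(r^3)$ values. The main step, in Section~\ref{sec:disc}, is that recording the trace inside the piece as well only costs a constant factor. As in~\cite{BFLP}, we count the pairs of traces that differ in a single element. In a plane graph, the pairs that we need lie along a bisector, and there are few of them. To combine this count with the boundary distances, we prove that the vertices with any given pattern can be made connected without losing planarity.

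\section{Preliminaries}\label{sec:prelim}

We write $d_G$, or simply $d$, for the distance in a graph $G$. Our auxiliary graphs may have parallel edges and positive integer edge lengths. Unless we say otherwise, edges have length one.

Attach a pendant path of length $r$ to every vertex of $X$. Call the new graph $G'$, and let $X'$ be the set of vertices of these paths, including $X$. For $v\in V(G)$, the trace of $v$ on $X'$ determines its profile on $X$. Hence
\begin{equation}\label{eq:pendant}
\pi_r(G,X)\leq\nu_r(G',X'),\qquad\text{where } |X'|=(r+1)|X|.
\end{equation}

A connected graph $G$ of Euler genus $g$ has a cellular embedding in a surface $\Sigma$ of Euler genus $g$. We use three standard facts about such an embedding (see~\cite{MT,Eppstein}).
\begin{enumerate}[(S1)]
\item If $K_{3,n}$ embeds in $\Sigma$, then $n\leq2g+2$.
\item The edge cuts of $G$ are dual to those even subgraphs of the dual graph whose class in $H_1(\Sigma;\mathbb Z_2)\cong\mathbb Z_2^g$ is zero.
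\item For every spanning tree $T$ of $G$, there is a set $F$ of $g$ other edges such that $T\cup F$ has a single face, which is an open disc.
\end{enumerate}

We view each edge as a segment of its length, so that distances are defined between all \emph{points} of $G$. If $p$ is at position $t$ on an edge $uv$ of length $L$, and $a$ is a vertex, then $d(p,a)=\min\{d(u,a)+t,\ d(v,a)+L-t\}$. This formula and the triangle inequality give the following, for any vertices $a$ and $b$.
\begin{enumerate}[(D1)]
\item The function $d(\cdot,a)-d(\cdot,b)$ is monotone on every edge. If it is constant on a subsegment, then it takes the same value at an end of the edge.
\item This function does not increase as one moves along a shortest path towards $a$.
\end{enumerate}
A \emph{chord} is a new edge $uv$ of length $d(u,v)$, drawn inside a face. Adding chords changes no distance between existing points.

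A \emph{disc graph} of \emph{perimeter} $k\geq2$ is a connected bipartite plane graph, with edges of length one, whose outer face is bounded by a cycle $s_0,\dots,s_{k-1}$. Such graphs arise by \emph{cutting}. Let $G$ be a connected bipartite embedded graph, let $S$ be a connected subgraph with at least one edge, and let $f$ be a face of $S$ that is an open disc. Take the part of $G$ drawn in $f$, and surround it by a cycle that is a copy of the boundary walk of $f$. This gives a disc graph $D$ of perimeter at most $2|E(S)|$, and a homomorphism $v\mapsto\bar v$ from $D$ to $G$. We identify the vertices inside $f$ with their copies. For $v\in V(D)$ and $x\in V(G)$, following a shortest path until it first meets $S$ shows that
\begin{equation}\label{eq:cut}
d_G(\bar v,x)=\min\Big\{\,d_D(v,x),\ \min_i\big(d_D(v,s_i)+d_G(\bar s_i,x)\big)\Big\}.
\end{equation}
The term $d_D(v,x)$ can be omitted when every path from $\bar v$ to $x$ meets $S$. This includes the case where $x$ is not in $f$.

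\section{Upper bound in a disc}\label{sec:disc}

Let $G$ be a connected graph, cellularly embedded in a surface of Euler genus $g$. Fix a vertex $q$, the \emph{anchor}, and let $\delta_a=d(\cdot,a)-d(\cdot,q)$ for each vertex $a$. A \emph{test} is a pair $(a,\theta)$, where $\theta$ is a real number that $\delta_a$ takes at no vertex. Its \emph{sign} at a point is the sign of $\delta_a-\theta$, and its \emph{ties} are the points where $\delta_a=\theta$. By (D1), an edge contains one tie if its ends have opposite signs, and no tie otherwise.

Our first lemma is a form of the known fact that two bisectors with a common site cross few times; compare~\cite{Cabello,GKMSW}.

\begin{lemma}\label{lem:bisector}
Let $(a,\theta)$ and $(b,\theta')$ be tests with no common tie. The edges containing the ties of $(a,\theta)$ split into at most $g+1$ cycles of the dual graph, which do not depend on $(b,\theta')$. Along the ties of each cycle, the sign of $(b,\theta')$ changes at most $2g+2$ times. Moreover, if $g=0$ and $q,a,b$ lie on the outer face, then at most one change occurs in an inner face.
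\end{lemma}

\begin{proof}
By (D2), the vertices of negative sign for $(a,\theta)$ induce a connected subgraph, and so do those of positive sign. The edges with a tie, if there are any, thus form a minimal edge cut. By (S2), the dual of this cut splits into edge-disjoint cycles. If there were more than $g+1$ cycles, then a non-empty proper subset of them would sum to zero in homology. That subset would be dual to a smaller cut, which is impossible.

Let $C_q$, $C_a$ and $C_b$ be the sets of points at which, respectively, $0$, $\delta_a-\theta$ and $\delta_b-\theta'$ is strictly the smallest of these three numbers. They are pairwise disjoint. By (D2), each is connected and, if non-empty, contains $q$, $a$ or $b$ respectively. Call a face \emph{triple} if its boundary meets all three sets. Placing a new vertex in each of $n$ triple faces and contracting within the three sets yields an embedding of $K_{3,n}$. So there are at most $2g+2$ triple faces, by (S1).

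Suppose that $(b,\theta')$ changes sign between two consecutive ties of a cycle. The tie where it is negative lies in $C_b$. The tie where it is positive has points of $C_q$ and of $C_a$ next to it on its edge. Hence the face between the two ties is triple. A cycle visits each face at most once, which gives the bound $2g+2$. For the last statement, note that if there is any change, then the three sets are non-empty, so the outer face is one of the at most two triple faces.
\end{proof}

Fix $r$, a set $X$ of vertices, and distinct numbers $\varepsilon_x\in(0,1/2)$ for $x\in X$. For an integer $c$, we call
$$(x,\ r-c+\varepsilon_x),\qquad x\in X,$$
the \emph{tests of level $c$}. No two of them share a tie, because a tie of the test of $x$ at position $t$ on an edge satisfies $2t\equiv\pm\varepsilon_x\pmod 1$. The \emph{label} of a point that is not a tie is its vector of signs for these tests. If $v$ is a vertex with $d(v,q)=c$, then $B_r(v)\cap X$ is the set of negative coordinates of its label.

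The labels on the two sides of a tie differ in exactly one coordinate, so they become equal when one element of $X$ is deleted. We call them the \emph{twin pair} of this tie. A walk in $G$ only changes its label at ties. Therefore:
\begin{equation}\label{eq:twins}
\text{a connected subgraph whose ties have $N$ distinct twin pairs has at most $N+1$ labels.}
\end{equation}
This already deals with small sets $X$.

\begin{lemma}\label{lem:small}
If every vertex of $G$ is within distance $R$ of $q$, then $\nu_r(G,X)\leq(R+1)\big(1+2(g+1)^2|X|^2\big)$.
\end{lemma}

\begin{proof}
Fix a level $c\in\{0,\dots,R\}$ and $x\in X$. By Lemma~\ref{lem:bisector}, the ties of the test of $x$ form at most $g+1$ cycles, and along each cycle the twin pair changes at most $(2g+2)(|X|-1)$ times. So this test has at most $2(g+1)^2|X|$ twin pairs. Sum over $x$, apply~\eqref{eq:twins} to $G$, and sum over $c$.
\end{proof}

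We now state and prove the main step.

\begin{proposition}\label{prop:disc}
Let $D$ be a disc graph with outer cycle $s_0,\dots,s_{k-1}$, and let $X\subseteq V(D)$. Let $\ell$ be an integer such that $k\leq\ell$, $|X|\leq\ell$, and every vertex is within distance $\ell$ of $s_0$. Then for every $r$, the pair
$$\Big(\big(d(v,s_i)\big)_{0\leq i<k},\ B_r(v)\cap X\Big)$$
takes at most $42\ell^3$ values as $v$ ranges over $V(D)$.
\end{proposition}

\begin{proof}
The \emph{pattern} of a point $p$ is the vector $(d(p,s_i)-d(p,s_0))_{0\leq i<k}$. A \emph{$j$-class} is a maximal set of vertices whose patterns agree for all $i\leq j$, and a \emph{class} is a $(k-1)$-class. Since $D$ is bipartite, $d(v,s_{j+1})-d(v,s_j)=\pm1$ for every vertex $v$. So each $j$-class either is a $(j+1)$-class or \emph{splits} into two.

The first claim is the bound of~\cite{FMW}. It holds for every disc graph.

\begin{claim}\label{clm:patterns}
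A disc graph of perimeter $k$ has at most $k^2$ classes.
\end{claim}
\claimproof
Let $0\leq j\leq k-2$. The \emph{height} of a $j$-class is the value of $d(\cdot,s_j)-d(\cdot,s_0)$ on it. By parity, there are at most $j+1$ heights. We show that at most one $j$-class of each height splits. This bounds the number of classes by $1+\sum_{j=0}^{k-2}(j+1)\leq k^2$.

Suppose that two $j$-classes $U,U'$ of equal height both split. Their patterns differ at some index $i$ with $0<i<j$; say that of $U$ is larger there. Choose $u\in U$ with $d(u,s_{j+1})>d(u,s_j)$, and $u'\in U'$ with $d(u',s_{j+1})<d(u',s_j)$. Let
$$h(v)=d(v,u)-d(v,u')-d(s_0,u)+d(s_0,u').$$
Then $h(s_0)=h(s_j)=0$, while $h(s_i)>0$ and $h(s_{j+1})>0$. By (D2), the vertices with $h\leq0$ induce a connected subgraph, and so do those with $h>0$. We obtain disjoint paths from $s_0$ to $s_j$ and from $s_i$ to $s_{j+1}$, contradicting planarity.~\smallqed

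\begin{claim}\label{clm:connected}
One can add non-crossing chords in the inner faces of $D$ so that every class induces a connected subgraph.
\end{claim}
\claimproof
Two vertices are \emph{cofacial} if they lie on a common inner face of $D$. A set of vertices is \emph{linked} if it is connected for this relation. We first prove by induction on $j$ that every $j$-class is linked. The only $0$-class is $V(D)$. It is linked because $D$ is connected and every edge lies on an inner face.

Let $U$ be a linked $j$-class that splits. Take $q=s_j$ as the anchor, and consider the test $(s_{j+1},0)$. Its sign divides $U$ into the two $(j+1)$-classes $U^-$ and $U^+$, and its ties are midpoints of edges. By Lemma~\ref{lem:bisector}, these edges form a single cycle of the dual graph. One of them is $s_js_{j+1}$, so the cycle passes through the outer face. Starting from there, write it as
$$e_1,f_1,e_2,f_2,\dots,f_{L-1},e_L,$$
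where $e_1,\dots,e_L$ are edges and $f_1,\dots,f_{L-1}$ are distinct inner faces. Call an inner face \emph{mixed} if it is incident with both $U^-$ and $U^+$. Every mixed face is in this list.

Let $f_n$ and $f_{n'}$ be mixed, with $n<n'$, and let $n<m\leq n'$. We show that both ends of $e_m$ are in $U$. Temporarily add a chord from $U^-$ to $U^+$ in $f_n$, and another one in $f_{n'}$. They contain new ties $p$ and $p'$. Along the new dual cycle, read from the outer face, the midpoint $p_m$ of $e_m$ comes between $p$ and $p'$.

Fix $i<j$, and let $\beta$ be the value of $\delta_{s_i}$ on $U$. By (D1), $\delta_{s_i}(p)=\delta_{s_i}(p')=\beta$. Suppose that $\delta_{s_i}(p_m)\neq\beta$. Choose $\theta'$ strictly between these two numbers, avoiding the values of $\delta_{s_i}$ at the vertices and at the ties of $(s_{j+1},0)$. The test $(s_i,\theta')$ then changes sign between $p$ and $p_m$, and again between $p_m$ and $p'$. Both changes occur in inner faces, contrary to Lemma~\ref{lem:bisector}. Hence $\delta_{s_i}(p_m)=\beta$.

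As $D$ is bipartite, $\delta_{s_i}$ is linear on $e_m$. Its values at the two ends have the parity of $\beta$, differ by at most $2$, and have average $\beta$. So both are equal to $\beta$. This holds for all $i<j$, and thus both ends of $e_m$ are in $U$.

The negative ends of $e_{n+1},\dots,e_{n'}$ therefore lie in $U^-$. They link every vertex of $U^-$ on $f_n$ to every vertex of $U^-$ on $f_{n'}$. Hence all the vertices of $U^-$ on mixed faces belong to one maximal linked subset of $U^-$. Since $U$ is linked, every maximal linked subset of $U^-$ has a vertex on a mixed face. So $U^-$ is linked, and so is $U^+$ by symmetry. This completes the induction.

It remains to draw the chords. With anchor $s_0$, any two classes are separated by a test $(s_i,\theta)$. The ties of this test form one dual cycle, so its sign changes at most twice around the boundary walk of any face. Hence no two classes $U,U'$ occur in the order $U,U',U,U'$ on such a walk. On the boundary walk of each inner face, join every occurrence of a class to the next occurrence of that class by a chord, unless both are the same vertex. These chords do not cross. As every class is linked, it now induces a connected subgraph.~\smallqed

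Let $D^+$ be the plane graph given by Claim~\ref{clm:connected}. From now on, the anchor is $s_0$. By (D1), the pattern is constant on all the points of $D^+[U]$, for each class $U$. For a vertex $x$, let $\sigma_x(U)$ be the difference between the largest and the smallest value of $\delta_x$ on $U$.

\begin{claim}\label{clm:spread}
For every $x\in X$, we have $\sum_U\sigma_x(U)\leq18\ell^2$, where the sum is over all classes.
\end{claim}
\claimproof
Subdivide the chords of $D^+$ into edges of length one. A chord $uv$ has length $d(u,v)$, so the result $D'$ is bipartite, and hence is a disc graph. Each $D^+[U]$ becomes a connected subgraph of $D'$ with constant pattern, and $\delta_x$ changes by at most $2$ along each of its edges. So $\delta_x$ takes at least $\sigma_x(U)/2$ values on the vertices of this subgraph. It thus suffices to show that the pair formed by the pattern and $\delta_x$ takes at most $9\ell^2$ values on $V(D')$.

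Let $S$ be the union of the outer cycle and a shortest path from $x$ to this cycle. Cut $D'$ along $S$, keeping the inner face of $S$. We get a disc graph $D''$ of perimeter at most $k+2\ell\leq3\ell$, containing a copy of every vertex of $D'$. By~\eqref{eq:cut}, the pattern of $v$ in $D''$ determines the distances in $D'$ from $\bar v$ to the vertices of $S$, up to a common additive constant. So it determines both the pattern of $\bar v$ and $\delta_x(\bar v)$. We conclude by Claim~\ref{clm:patterns} applied to $D''$.~\smallqed

We can now count. Fix $c\in\{0,\dots,\ell\}$ and consider the tests of level $c$ in $D^+$. For $x\in X$, let $j(x,c)$ be the number of classes $U$ such that $D^+[U]$ contains a tie of the test of $x$. For a given $U$, this happens for at most $\sigma_x(U)$ values of $c$. By Claim~\ref{clm:spread},
\begin{equation}\label{eq:zone}
\sum_c j(x,c)\leq18\ell^2.
\end{equation}

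Suppose that $j(x,c)>0$. List the ties of the test of $x$ along their dual cycle, and keep those that lie in some $D^+[U]$. By Lemma~\ref{lem:bisector}, the twin pair changes at most $2(|X|-1)$ times along the list.

The class also changes rarely. Indeed, the patterns of two classes $U,U'$ differ at some index $i$. So there is a test $(s_i,\theta')$, sharing no tie with the test of $x$, that has one sign on $D^+[U]$ and the other on $D^+[U']$. By Lemma~\ref{lem:bisector}, the list has no subsequence of classes $U,U',U,U'$. A sequence on $j$ symbols with no such subsequence has at most $2j-1$ maximal constant blocks; this is the Davenport--Schinzel bound of order two~\cite{SA}. Altogether, the list contains at most $2j(x,c)+2|X|$ distinct combinations of a class and a twin pair.

Apply~\eqref{eq:twins} to each of the connected graphs $D^+[U]$, and use Claim~\ref{clm:patterns}. The number of combinations of a class and a label that occur at vertices is at most
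$$k^2+\sum_{x\in X}\big(2j(x,c)+2|X|\big).$$
For a vertex $v$ with $d(v,s_0)=c$, the class determines all the distances $d(v,s_i)$, and the label determines $B_r(v)\cap X$. Summing over $c$ and using~\eqref{eq:zone}, we find at most $(\ell+1)\cdot3\ell^2+2\ell\cdot18\ell^2\leq42\ell^3$ pairs.
\end{proof}

\section{Upper bounds on the number of distinct traces}\label{sec:upper}

Both of our theorems use a standard way of splitting a tree-decomposition.

\begin{lemma}\label{lem:split}
Suppose that we are given a tree-decomposition of a graph $G$, a set $X\subseteq V(G)$, and an integer $p$ with $1\leq p\leq|X|$. Then there are at most $7|X|/p$ pairs $(W,S)$ of vertex sets such that the sets $W$ cover $V(G)$ and, for each pair:
\begin{itemize}
\item $S$ is a union of at most two bags;
\item $W\setminus S$ contains at most $p$ vertices of $X$;
\item every path from $W$ to $V(G)\setminus W$ meets $S$.
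\end{itemize}
\end{lemma}

\begin{proof}
By duplicating bags, we may assume that the tree is rooted and that every node has at most two children. Assign each vertex of $X$ to one node whose bag contains it. As long as possible, take a lowest node whose remaining subtree has at least $p$ assigned vertices, mark it, and discard this subtree. At most $|X|/p$ nodes are marked.

Let $Z$ be the closure of the set of marked nodes under lowest common ancestors, so that $|Z|\leq2|X|/p$. Deleting $Z$ from the tree leaves at most $2|Z|+1$ components. Each has fewer than $p$ assigned vertices and at most two neighbours in $Z$. For each component, let $W$ be the union of its bags, and $S$ the union of the bags of its neighbours. A vertex of $W\setminus S$ occurs in no bag outside this component, which gives the last two properties. For each node of $Z$, let $W=S$ be its bag. There are at most $3|Z|+1\leq7|X|/p$ pairs.
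\end{proof}

We can now prove our main result. The reduction to small radius by layering, and the use of separators made of shortest paths, follow the approach of~\cite{JR}.

\begin{theorem}\label{thm:surface}
There is an absolute constant $C$ such that, for every graph $G$ of Euler genus at most $g$, every non-empty $X\subseteq V(G)$ and every integer $r\geq1$,
$$\nu_r(G,X)\leq C(g+1)^3r^2|X|\qquad\text{and}\qquad\pi_r(G,X)\leq C(g+1)^3r^3|X|.$$
\end{theorem}

\begin{proof}
Pendant paths do not change the genus, so by~\eqref{eq:pendant} it suffices to bound $\nu_r(G,X)$. Subdividing every edge once and doubling $r$, we may assume that $G$ is bipartite. Treating the components separately, we may also assume that $G$ is connected. We begin with graphs of small radius.

\begin{claim}\label{clm:radius}
If every vertex of $G$ is within distance $R$ of a vertex $q$, for an integer $R\geq1$, then $\nu_r(G,X)=O((g+1)^3R^2|X|)$.
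\end{claim}
\claimproof
We may assume that $G$ has Euler genus exactly $g$, and we embed it cellularly. If $|X|\leq R$, the claim follows from Lemma~\ref{lem:small}. So assume that $|X|>R$. Let $T$ be a breadth-first search tree rooted at $q$, and let $F$ be given by (S3). A \emph{root path} is a path of $T$ starting at $q$; it has length at most $R$.

We recall the usual tree-decomposition associated with $T$ (see~\cite{DMW}). Draw extra edges, only for this construction, until every face has at most three vertices. The edges outside $T\cup F$ cut an open disc into faces, so their duals form a tree on the set of faces. The bag of a face is the union of the root paths to its vertices and to the ends of the edges of $F$. Every edge of $G$ lies in a bag. The root and the ancestors of the ends of $F$ lie in all bags. Any other vertex $v$ lies in the bags of the faces incident with the subtree of $T$ rooted at $v$. A closed curve around this subtree visits exactly these faces, and it crosses $T\cup F$ only once, at the edge from $v$ to its parent. So these faces form a subtree, as required.

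Apply Lemma~\ref{lem:split} with $p=R$, and fix one of the pairs $(W,S)$. There is a union $T'$ of at most $2g+7$ root paths that contains $S$, the ends of $F$, and at least one edge. The graph $S^*=T'\cup F$ is obtained from $T\cup F$ by repeatedly deleting vertices of degree one. Hence it also has a single face, which is an open disc. Cutting $G$ along $S^*$ gives a disc graph $D$ of perimeter
$$k\leq2\big((2g+7)R+g\big)\leq(6g+14)R,$$
with a copy of every vertex of $G$. As $q\in V(S^*)$, every vertex of $D$ is within distance $R$ of the outer cycle.

Let $X_D=(X\cap W)\setminus V(S^*)$, so that $|X_D|\leq R$. Consider $v\in V(D)$ with $\bar v\in W$. Every path in $G$ from $\bar v$ to $X\setminus X_D$ meets $S^*$. By~\eqref{eq:cut}, the trace of $\bar v$ on $X$ is thus determined by the distances in $D$ from $v$ to the outer cycle, together with the trace of $v$ on $X_D$ in $D$. By Proposition~\ref{prop:disc} with $\ell=(6g+15)R$, the vertices of $W$ have $O((g+1)^3R^3)$ distinct traces. There are at most $7|X|/R$ sets $W$, which proves the claim.~\smallqed

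In general, let $L_0,L_1,\dots$ be the layers of a breadth-first search of $G$. For $i\geq0$, let $V_i$ be the union of the layers $L_j$ with $ir\leq j<(i+1)r$. Obtain $G_i$ from $G$ by deleting the layers $L_j$ with $j\geq(i+2)r$ and, if $i\geq2$, contracting all the layers $L_j$ with $j<(i-1)r$ into one new vertex. Then $G_i$ is a connected bipartite minor of $G$, of radius at most $3r$.

Let $X_i$ be the set of vertices of $X$ that are neither deleted nor contracted. Each vertex of $X$ is in at most three sets $X_i$. For $v\in V_i$, the new vertex is at distance more than $r$ from $v$, so the ball $B_r(v)$ is the same in $G$ and in $G_i$. Applying Claim~\ref{clm:radius} to each $G_i$ with $X_i\neq\emptyset$, we get
$$\nu_r(G,X)\leq1+\sum_{i\,:\,X_i\neq\emptyset}\nu_r(G_i,X_i)=O\big((g+1)^3r^2|X|\big).\qedhere$$
\end{proof}

For bounded treewidth, the same grouping of $X$ into sets of size $r$ works, and Proposition~\ref{prop:disc} can be replaced by a bound on the VC dimension. Bousquet and Thomass\'e~\cite{BT} proved that the balls of a $K_h$-minor-free graph form a set system of VC dimension at most $h-1$. A graph of treewidth at most $w$ has no $K_{w+2}$ minor. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, it therefore satisfies
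\begin{equation}\label{eq:sauer}
\nu_r(G,Y)\leq(|Y|+1)^{w+1}\qquad\text{for every }Y\subseteq V(G).
\end{equation}

\begin{theorem}\label{thm:treewidth}
For every $w\geq1$ there is a constant $C_w$ such that $\nu_r(G,X)\leq C_wr^w|X|$ for every graph $G$ of treewidth at most $w$, every non-empty $X\subseteq V(G)$ and every integer $r\geq1$.
\end{theorem}

\begin{proof}
If $|X|<r$, this follows from~\eqref{eq:sauer}. Otherwise, apply Lemma~\ref{lem:split} with $p=r$ to a tree-decomposition of width at most $w$, and fix a pair $(W,S)$. The trace of a vertex of $W$ on $X$ is determined by its profile on $S$ and its trace on $(X\cap W)\setminus S$.

Attach a pendant path of length $r$ to each vertex of $S$; the treewidth remains at most $w$. Let $Y$ consist of $(X\cap W)\setminus S$ and the vertices of these paths, including $S$. The trace on $Y$ determines both pieces of information above, and $|Y|\leq r+2(w+1)(r+1)$. By~\eqref{eq:sauer}, the vertices of $W$ have $O_w(r^{w+1})$ distinct traces on $X$. Summing over the at most $7|X|/r$ pairs completes the proof.
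\end{proof}

\section{Lower bound on the number of distinct traces}\label{sec:lower}

The bound of Theorem~\ref{thm:surface} on traces is not attained when $|X|$ is much smaller than $r$, as Lemma~\ref{lem:small} suggests. It is attained once $|X|$ is of order at least $r$. Lower bounds of the following order are known (see~\cite{JR,BBFQR}), and we give a construction for completeness. Graphs of treewidth $2$ are planar, so the case $w=2$ shows that both bounds of Theorem~\ref{thm:surface} are tight on every fixed surface.

\begin{proposition}\label{prop:lower}
Let $w\geq1$, $r\geq3$ and $n\geq1$. There is a graph $G$ of treewidth at most $w$, with vertex sets $X$ and $X'$ of sizes $n(w+1)$ and $n(w+1)(r+1)$, such that
$$\pi_r(G,X)\geq n\lfloor r/3\rfloor^{w+1}\qquad\text{and}\qquad\nu_r(G,X')\geq n\lfloor r/3\rfloor^{w+1}.$$
\end{proposition}

\begin{proof}
Let $\rho=\lfloor r/3\rfloor$, and first let $n=1$. Take a path $p_0,\dots,p_\rho$ and $w-1$ further vertices $z_1,\dots,z_{w-1}$. Let $X=\{p_0,p_\rho,z_1,\dots,z_{w-1}\}$. For every $i\in\{0,\dots,\rho\}$ and all $\alpha,\beta_1,\dots,\beta_{w-1}\in\{\rho+1,\dots,2\rho\}$, add a vertex $v$. Join it by a new path of length $\alpha$ to $p_i$, and by a new path of length $\beta_j$ to each $z_j$. We call these paths the \emph{threads} of $v$.

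If threads are replaced by edges, the bags $\{p_i,p_{i+1},z_1,\dots,z_{w-1}\}$ and $\{v,p_i,z_1,\dots,z_{w-1}\}$ give a tree-decomposition of width $w$. Subdividing edges does not increase the treewidth of a simple graph, so our graph has treewidth at most $w$.

A path from $v$ to $X$ that uses more than one thread uses at least three, and so has length greater than $3\rho$. Hence the distances from $v$ to the vertices of $X$ are
$$\alpha+i,\quad\alpha+\rho-i,\quad\beta_1,\ \dots,\ \beta_{w-1}.$$
They are at most $r$, and they determine $v$. This gives at least $\rho^{w+1}$ distinct profiles. Attaching pendant paths as in~\eqref{eq:pendant} gives the set $X'$, on which these vertices have distinct non-empty traces. For general $n$, take $n$ disjoint copies.
\end{proof}

\section{Conclusion}\label{sec:conclu}

We have shown that the $r$-neighbourhood complexity is $\Theta(r^2|X|)$ on every fixed surface, and $\Theta_w(r^w|X|)$ for treewidth $w$. In both cases, traces are fewer than profiles by a factor of order $r$, which is the largest gap that~\eqref{eq:pendant} allows.

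For $K_h$-minor-free graphs, the exponent of $r$ in the number of traces lies between $h-2$, by Proposition~\ref{prop:lower}, and $3h-3$, by~\cite{BBFQR}. We expect $h-2$ to be the right value, but our proof does not give it: we have no substitute for Claims~\ref{clm:patterns} and~\ref{clm:connected} without an embedding. The optimal dependence on the genus in Theorem~\ref{thm:surface} also remains open.

Our bounds apply directly to identification problems. If the vertices of an $n$-vertex graph of Euler genus $g$ have pairwise distinct traces on $X$ at radius $r$, as for an $r$-identifying code, then $|X|=\Omega_g(n/r^2)$. Likewise, a connected graph of Euler genus $g$, diameter $\Delta\geq1$ and metric dimension $k$ has $O_g(\Delta^3k)$ vertices, since all vertices have distinct profiles on a resolving set at radius $\Delta$.

\end{document}
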